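# Galois Groups and the Number of Primary Fields in Rational Conformal Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Galois group $G$ of the fusion ring of a rational conformal field theory (RCFT) is abelian, and it has been proposed that the theories be classified one Galois group at a time. We prove that this is a finite problem once the number $m$ of generators of the fusion ring is fixed. The number $n$ of primary fields obeys $n\le N^m$, where $N$ is the common denominator of the conformal dimensions, and this bound is attained. It follows that $n\le |G|^{m(1+o(1))}$, with the best possible exponent. The conjectured inequality $|G|\le n$ is false in general, but $|G|\le n^{m+1}$ holds when the generators are primary fields.

---

A rational conformal field theory has finitely many primary fields, and much of its structure is encoded in their fusion rules. One would like to list the possible theories according to some simple invariant. For such a list to be useful, each value of the invariant should leave finitely many cases, of a size known in advance.

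Gepner, ref. [1], proposed as the invariant the Galois group $G$ of the polynomial relations of the fusion ring. He showed that $G$ is abelian, a fact that goes back to ref. [2], and carried out the classification for one generator and up to six primary fields. He also suggested, from the examples, that groups which are too small for the number of fields do not occur.

Much more is now known about $G$. It determines the order $N$ of the twists up to finitely many choices, refs. [3,4,5]. The order $N$ is bounded in terms of the number $n$ of primary fields, and there are finitely many theories for each $n$, refs. [3,6]. Modular data have been listed for small $n$, ref. [7], and the theories on whose fields $G$ acts transitively are classified, ref. [8]. The number of fields needed to generate a fusion algebra was studied for WZW models in ref. [9].

A classification by Galois groups needs a bound in the opposite direction, on $n$ in terms of $G$. We know of no general result of this kind. Some restriction is necessary, since all the tensor powers of $SO(16)_1$ have a trivial Galois group. Here we show that it is enough to fix the number $m$ of generators, and we find the sharp bound,
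$$n\le N^m. \tag{1}$$

By an RCFT we mean its modular tensor category, ref. [10], and we count theories up to equivalence of these categories. Unitarity is not assumed. The primary fields are denoted by $a,b,c,\ldots$, the unit by $0$, and the conjugate of $a$ by $\bar a$. We put $\theta_a=e^{2\pi i\Delta_a}$ and $T={\rm diag}(\theta_a)$. The order of $T$ is $N$, and $\zeta_N=e^{2\pi i/N}$. For a prime $p$, the largest power of $p$ dividing $N$ is written $N_p$.

The fusion ring $R$ is spanned over $\mathbb Z$ by the primary fields, and $[y:a]$ is the coefficient of $a$ in $y\in R$. We say that $R$ has $m$ generators if
$$R\approx \mathbb Z[x_1,\ldots,x_m]/I \tag{2}$$
for some ideal $I$. The generators need not be primary fields.

By the Verlinde formula, the homomorphisms from $R$ to $\mathbb C$ are the $n$ distinct maps
$$\chi_b(a)=\frac{S_{ab}}{S_{0b}}, \tag{3}$$
where $S$ is the unitary modular matrix and all the $S_{0b}$ are nonzero. These maps are the points of the fusion variety, ref. [11]. Their values are algebraic integers, and generate a field $K$ with Galois group $G$. For $V\in R$, define the matrices $(M_V)_{ba}=[Vb:a]$ and $D_V={\rm diag}(\chi_b(V))$. The Verlinde formula then reads
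$$S^{-1}M_VS=D_V. \tag{4}$$

We shall use three published results.

(A) The entries $S_{ab}/S_{00}$ lie in $\mathbb Q(\zeta_N)$. The assignment
$$\mathfrak s=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\mapsto S,\qquad \mathfrak t=\begin{pmatrix}1&1\\0&1\end{pmatrix}\mapsto T$$
defines a projective representation of $SL_2(\mathbb Z/N)$. See ref. [4], proposition 5.7 and theorem 6.8.

(B) The group ${\rm Gal}(\mathbb Q(\zeta_N)/K)$ has exponent at most two, refs. [3,5].

(C) Let $V$ be a sum of primary fields and let $k\ge1$. The space ${\rm Hom}(a\otimes\bar b,V^{\otimes k})$, of dimension $[V^kb:a]$, carries a rotation operator $E$. Write ${\rm tr}\,E=\nu_k^{ab}(V)$. Then
$$E^k=\theta_b/\theta_a,\qquad {\rm tr}\,E^l=\nu^{ab}_{k/l}(V^l)\quad\text{for } l\mid k, \tag{5}$$
and
$$\nu_k^{ab}(V)=\sum_{c,d}S_{ac}S_{bd}\,(\theta_c/\theta_d)^k\,\dim{\rm Hom}(c\otimes d,V). \tag{6}$$
These are the generalized Frobenius–Schur indicators of ref. [4], section 2 and corollary 5.6, taken for the object $(a,\bar b)$ of the Drinfeld center.

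From eq. (6), $\nu_k^{ab}$ is additive in $V$, so it extends to all of $R$. It depends on $k$ only modulo $N$. Its values lie in $\mathbb Q(\zeta_N)$, by (A) and $S_{00}^{-2}=\sum_a(S_{0a}/S_{00})^2$. They are algebraic integers, because $E$ has finite order.

Our method is to reduce the fusion variety modulo each prime. Let $\mathcal O$ be the ring of all algebraic integers. For each prime $p$, fix a maximal ideal $\mathfrak p$ of $\mathcal O$ containing $p$. The quotient $\mathcal O/\mathfrak p$ is the algebraic closure $\bar{\mathbb F}_p$. We say that $b$ and $c$ are in the same $p$-block if
$$\chi_b(y)\equiv\chi_c(y)\pmod{\mathfrak p}\qquad\text{for all } y\in R. \tag{7}$$
Thus a block is a set of points of the variety which merge upon reduction. The size of the largest $p$-block is denoted by $B_p$. When $R=\mathbb Z[x]/(q(x))$, this is the highest multiplicity of a root of $q$ modulo $p$.

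For an example, take $SU(2)_4$, with the fields labeled by twice the isospin. Here $N=24$, and
$$q(x)=x(x^2-1)(x^2-3). \tag{8}$$
The points belonging to the fields $0,1,2,3,4$ are $\sqrt3,1,0,-1,-\sqrt3$. The $2$-blocks are $\{0,1,3,4\}$ and $\{2\}$. The $3$-blocks are $\{0,2,4\}$, $\{1\}$ and $\{3\}$. So $B_2=4$ and $B_3=3$.

We first bound the size of a block. The congruence we start from is of the type used to prove Cauchy's theorem for Hopf algebras and tensor categories, refs. [12,6].

Take $b=0$ in (C), and let $k$ be a power of $p$. The eigenvalues $\lambda_i$ of $E$ are algebraic integers, so $(\sum\lambda_i)^k\equiv\sum\lambda_i^k$ modulo $p\mathcal O$. With eq. (5), this gives
$$[y^k:a]\equiv\theta_a\,\nu_k^{a0}(y)^k\pmod{p\mathcal O} \tag{9}$$
whenever $y$ is a sum of primary fields. Both sides are additive in $y$ modulo $p$, since $R$ is commutative. Hence eq. (9) holds for every $y\in R$.

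Suppose now that $y$ is nilpotent modulo $p$. There are arbitrarily large powers $k$ of $p$ with $k\equiv N_p\pmod N$, because $p$ is invertible modulo $N/N_p$. Choose one for which $y^k\in pR$. By eq. (9) and the periodicity of the indicators,
$$\nu_{N_p}^{a0}(y)=\nu_k^{a0}(y)\in\mathfrak p.$$
We use eq. (9) again, this time with the exponent $N_p$. It shows that the integer $[y^{N_p}:a]$ lies in $\mathfrak p$, and so is divisible by $p$. This is true for all $a$, so that
$$y^{N_p}=0\quad\text{in } R/pR. \tag{10}$$

The same holds for the nilpotent elements of $\bar R=R\otimes\bar{\mathbb F}_p$. Indeed, the quotient of $R/pR$ by its nil radical is a product of finite fields, and it acquires no nilpotents when the scalars are extended. The nil radical of $\bar R$ is therefore spanned by that of $R/pR$, and raising to the power $N_p$ is additive.

The algebra $\bar R$ is a product of local algebras, one for each homomorphism to $\bar{\mathbb F}_p$. For $y\in R\otimes\mathcal O$, multiplication by $y$ has the characteristic polynomial $\prod_b(t-\chi_b(y))$, by eq. (4). Choose $y$ so that its reduction takes different values on different local factors, and reduce this polynomial modulo $\mathfrak p$. We see that the local factors correspond to the $p$-blocks, and that the dimension of a factor is the size of its block.

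Let $m_p$ be the least number such that each local factor is generated by $m_p$ elements. Clearly $m_p\le m$. After subtracting constants, the generators of a local factor are nilpotent. By eq. (10), the factor is then spanned by the monomials in which every exponent is less than $N_p$. We have proved the following.

**Theorem (1):** In any RCFT, a nilpotent element $y$ of $R\otimes\bar{\mathbb F}_p$ obeys $y^{N_p}=0$. The blocks satisfy
$$B_p\le N_p^{\,m_p}\le N_p^{\,m}. \tag{11}$$
In particular, $B_p=1$ if $p$ does not divide $N$.

Theorem (1) limits how many points can merge at one prime. It does not limit the number of blocks, and for this we need the modular group.

For $p\mid N$, choose an integer $e$ with $e\equiv1\pmod{N_p}$ and $e\equiv0\pmod{N/N_p}$, and define
$$T_p=T^e,\qquad U_p=S^{-1}T_pS. \tag{12}$$
The next lemma is an analogue of Brauer's second main theorem for finite groups. It serves here as a tool, and we claim no priority for it. The recovery of the spectrum of $E$ from the indicators by Galois conjugation is as in ref. [13].

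**Lemma:** If $b$ and $c$ lie in different $p$-blocks, then $(U_p)_{bc}=0$.

*proof:* Let $V$ be a primary field and let $k\ge N_p$ be a power of $p$. We first show that, for any two fields $a$ and $b$,
$$\theta_a^e\ne\theta_b^e\quad\Longrightarrow\quad \frac{k}{N_p}\ \text{ divides }\ [V^kb:a]. \tag{13}$$
The hypothesis says that the order of $\theta_b/\theta_a$ is divisible by $p$. Since $k$ is prime to $N/N_p$, we may write $\theta_b/\theta_a=\omega\mu^k$, where $\mu^{N/N_p}=1$ and $\omega$ is an $N$-th root of unity of order $p^s$, with $s\ge1$. Put $F=E/\mu$. Then $F^k=\omega$, so every eigenvalue of $F$ is a root of unity of order exactly $p^sk$.

If $l$ is a power of $p$, then ${\rm tr}\,F^l\in\mathbb Q(\zeta_N)$. For $l\le k$ this follows from eqs. (5,6), and for $l>k$ the operator $F^l$ is a power of $\omega$. The trace of any other positive power of $F$ is a Galois conjugate of one of these traces, since the order of $F$ is a power of $p$. So it too lies in $\mathbb Q(\zeta_N)$.

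By Newton's identities, the characteristic polynomial of $F$ has its coefficients in $\mathbb Q(\zeta_N)$. Each of its roots has degree $p^sk/N_p$ over this field. The degree of the polynomial, which is $[V^kb:a]$, is therefore a multiple of $p^sk/N_p$. This proves eq. (13).

It follows that every entry of $T_pM_V^k-M_V^kT_p$ lies in $(k/N_p)\,\mathcal O$. We conjugate this matrix by $S$ and use eq. (4). The $(b,c)$ entry of the result is
$$(U_p)_{bc}\,\big(\chi_c(V)^k-\chi_b(V)^k\big). \tag{14}$$
The entries of $S$ and $S^{-1}$ are algebraic numbers which do not depend on $k$. Hence the expression (14) tends to zero $\mathfrak p$-adically as $k$ runs through the powers of $p$.

If $b$ and $c$ lie in different blocks, we can choose $V$ with $\chi_b(V)\not\equiv\chi_c(V)$ modulo $\mathfrak p$. The bracket in eq. (14) is congruent to $(\chi_c(V)-\chi_b(V))^k$, so it is a $\mathfrak p$-adic unit for every $k$. We conclude that $(U_p)_{bc}=0$. ∎

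We now put the primes together.

**Theorem (2):** Let $p_1,\ldots,p_r$ be the primes dividing $N$, in any order. For every primary field $b$ there is a chain
$$0=b_0,\ b_1,\ \ldots,\ b_r=b, \tag{15}$$
in which $b_{i-1}$ and $b_i$ lie in the same $p_i$-block. Consequently, if the fusion ring has $m$ generators,
$$n\le\prod_{p\mid N}B_p\le\prod_{p\mid N}N_p^{\,m_p}\le N^m. \tag{16}$$
There are theories with $n=N^m$ for every odd $N$ and every $m$, and for every $N$ and every even $m$.

*proof:* Put $\mathfrak u=\mathfrak s^{-1}\mathfrak t\,\mathfrak s$. Multiplying out the matrices gives $\mathfrak t\,\mathfrak u\,\mathfrak t=\mathfrak s^{-1}$. With $e$ as in eq. (12), the matrix $\mathfrak t^e\mathfrak u^e\mathfrak t^e$ is thus congruent to $\mathfrak s^{-1}$ modulo $N_p$, and to the identity modulo $N/N_p$. The product of these matrices over all $p\mid N$, in any order, is congruent to $\mathfrak s^{-1}$ modulo $N$. By (A),
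$$S^{-1}=\lambda\,W_{p_r}\cdots W_{p_1},\qquad W_p=T_pU_pT_p, \tag{17}$$
with a nonzero constant $\lambda$.

The matrix $T_p$ is diagonal. So, by the lemma, $W_p$ connects only fields in the same $p$-block. On the other hand, $(S^{-1})_{b0}=S_{0b}^*$ is nonzero for every $b$. In the expansion of this entry by eq. (17), some term
$$(W_{p_r})_{b\,b_{r-1}}\cdots(W_{p_2})_{b_2b_1}(W_{p_1})_{b_10}$$
must then be nonzero. This is the chain, eq. (15).

Given $b_{i-1}$, there are at most $B_{p_i}$ choices for $b_i$. There are thus at most $\prod B_p$ chains, and every field is the end of one of them. Together with theorem (1), this gives eq. (16).

For odd $N$, the theory $SU(N)_1$ has the dimensions $j(N-j)/2N$, whose common denominator is $N$. Its fusion ring is $\mathbb Z[x]/(x^N-1)$, so its $m$-th tensor power has $n=N^m$. For any $N$, the quantum double of $Z_N$ has the dimensions $jl/N$ and the fusion group $Z_N\times Z_N$. Its tensor powers give $n=N^m$ for even $m$. ∎

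In $SU(2)_4$, the $2$-block of the unit is $\{0,1,3,4\}$. The remaining field, $2$, is reached in the second step, since it lies in the $3$-block of $0$.

For one generator, the case studied in ref. [1], theorem (2) says that the degree of the relation $q(x)$ is at most $N$. More precisely, the degree is at most the product, over all primes, of the highest multiplicity of a root of $q$ modulo $p$. This last condition involves only the polynomial, so it can be tested before any modular matrix is constructed.

The bound extends to braided theories whose $S$ matrix is degenerate, such as the Neveu–Schwarz sector of a fermionic theory.

**Statement:** Let $\mathcal B$ be a ribbon fusion category with Frobenius–Schur exponent $N$, whose fusion ring has $m$ generators. Then $\mathcal B$ has at most $N^m$ simple objects.

*proof:* The Drinfeld center of $\mathcal B$ is modular, ref. [14], and the order of its $T$ matrix is $N$, ref. [12]. The braiding embeds $\mathcal B$ in the center. So the fusion ring $A$ of $\mathcal B$ is a subring of the fusion ring $R$ of the center, spanned by some of the primary fields.

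In particular, $A/pA$ embeds in $R/pR$, and eq. (10) holds in $A$. The count which led to eq. (11) then shows that a $p$-block of homomorphisms $A\to\mathbb C$ has at most $N_p^m$ members.

Since $A\otimes\mathbb C$ is a unital subalgebra of $R\otimes\mathbb C\approx\mathbb C^n$, the number of these homomorphisms is the rank of $A$, and each is the restriction of some $\chi_b$. Restricting the chains, eq. (15), to $A$, we reach all of them with at most $\prod N_p^m=N^m$ chains. ∎

For the representations of a finite group, the statement says that the number of conjugacy classes is at most the $m$-th power of the exponent, where $m$ is the number of generators of the character ring.

We return now to the Galois group.

**Theorem (3):** Consider the RCFT whose fusion ring has $m$ generators.

1) For every $\epsilon>0$ there is a constant $C_\epsilon$, depending on nothing else, such that
$$n\le\big(C_\epsilon\,|G|^{1+\epsilon}\big)^m. \tag{18}$$
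For every $m$ there are theories with $n=(|G|+1)^m$ and $|G|$ arbitrarily large. So the exponent $m$ cannot be lowered.

2) Only finitely many of the theories have a given Galois group. The same is true if only the exponent of the group is given.

3) If the generators are primary fields, then $|G|\le n^{m+1}$.

*proof:* By (B), $G=(\mathbb Z/N)^\times/H$, where $H$ consists of square roots of one. Let $r$ be the number of primes dividing $N$. There are at most $2^{r+1}$ such square roots, and $|(\mathbb Z/N)^\times|\ge N/2^r$. Hence
$$N\le 2\cdot4^r\,|G|. \tag{19}$$
For every $\delta>0$ we have $4^r=O(N^\delta)$, since only finitely many primes obey $p^\delta<4$. So $N\le C_\epsilon|G|^{1+\epsilon}$, and eq. (18) follows from theorem (2). For an odd prime $p$, the $m$-th power of $SU(p)_1$ has $K=\mathbb Q(\zeta_p)$, $|G|=p-1$ and $n=p^m$. This proves the first part.

If $G$ has exponent $f$, then (B) gives $l^{2f}\equiv1\pmod N$ for all $l$ prime to $N$. This leaves finitely many $N$, as in ref. [3]. For example, $N$ divides $24$, $240$ or $504$ when $f=1,2$ or $3$. Theorem (2) then bounds $n$. There are finitely many modular categories with a given $n$, ref. [6], and the second part follows.

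For the third part we use the Galois symmetry of ref. [2]. Every automorphism $\sigma$ of the algebraic numbers gives a permutation of the fields and signs $\varepsilon(a)$, such that
$$\sigma(S_{ab})=\varepsilon(a)S_{\sigma a,b}=\varepsilon(b)S_{a,\sigma b}. \tag{20}$$
Thus $\sigma\chi_b=\chi_{\sigma b}$, which is the action of $G$ on the fields. Suppose that $\sigma$ fixes $0$ and a field $a$. Then $\sigma(\chi_b(a))=\varepsilon(a)\varepsilon(0)\chi_b(a)$ for all $b$. Taking $b=0$, where $\sigma\chi_0=\chi_0$ and $\chi_0(a)\neq0$, we find that the sign is $+1$.

So, if $\sigma$ fixes the unit and all the generators, it fixes the coordinates of every point of the variety, and is trivial on $K$. An element of $G$ is therefore determined by the images of $m+1$ fields. ∎

A weaker bound, which suffices for finiteness, comes from a single prime $\ell\equiv1\pmod N$. Modulo $\ell$, the points of the variety are distinct by theorem (1), or by the Cauchy theorem of ref. [6]. Their coordinates lie in $\mathbb F_\ell$, so $n\le\ell^m$. However, the known estimates for the least such prime, ref. [15], give only about $N^{5m}$ in this way. The sharp exponent comes from using the primes which divide $N$.

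For one primary generator, theorem (3) gives
$$n^{1-o(1)}\le|G|\le n^2. \tag{21}$$
The left inequality proves, in a quantitative form, the suggestion of ref. [1] that small Galois groups do not occur.

It was also presumed there that $|G|\le n$ in general. This is not so. The theory $SO(11)_2$ has nine primary fields. Its spinor fields have the quantum dimension $\sqrt{11}$, and its vector field takes the value $2\cos(2\pi/11)$ at a point of the variety. So $K$ contains a field of degree two and a field of degree five, and $|G|\ge10$.

In fact, when $m$ is not fixed, no power of $n$ bounds $|G|$. Take the quantum double of the symmetric group $S_k$. Its primary fields are as many as the actions of $\mathbb Z^2$ on $k$ points, up to isomorphism. Their generating function is $\prod_j(1-z^j)^{-\sigma_1(j)}$, where $\sigma_1(j)$ is the sum of the divisors of $j$, ref. [16]. For $\delta>0$,
$$\sum_j\sigma_1(j)e^{-j\delta}=\sum_{v\ge1}\frac1{4\sinh^2(v\delta/2)}\le\frac{\zeta(2)}{\delta^2}.$$
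The logarithm of the generating function at $z=e^{-\delta}$ is therefore at most $\zeta(2)\zeta(3)\delta^{-2}<2\delta^{-2}$. So $\log n\le k\delta+2\delta^{-2}$, and $\delta=k^{-1/3}$ gives $\log n\le3k^{2/3}$.

On the other hand, $N={\rm lcm}(1,\ldots,k)$, so $\log N\sim k$ by the prime number theorem. From eq. (19),
$$\log|G|\ge(1-o(1))\left(\tfrac13\log n\right)^{3/2}. \tag{22}$$
Thus, without a restriction on the generators, $n$ is not bounded in terms of $|G|$, and $|G|$ is not bounded by a polynomial in $n$.

In the table we list the quantities of eq. (16) for some small theories. The block sizes are read from the fusion relations modulo $p$. A further example is worked out in the appendix.

**Table.** The number of fields, the Galois group and the block sizes.

| Theory | $n$ | $m$ | $G$ | Largest blocks | $\prod B_p$ | $N^m$ |
|---|---|---|---|---|---|---|
| $SU(2)_1$ | 2 | 1 | $Z_1$ | $B_2=2$ | 2 | 4 |
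| $SU(2)_3/Z_2$ | 2 | 1 | $Z_2$ | $B_5=2$ | 2 | 5 |
| $SU(2)_2$ | 3 | 1 | $Z_2$ | $B_2=3$ | 3 | 16 |
| $SU(3)_1$ | 3 | 1 | $Z_2$ | $B_3=3$ | 3 | 3 |
| $SU(2)_3$ | 4 | 1 | $Z_2$ | $B_2=2,\ B_5=2$ | 4 | 20 |
| $SU(2)_4$ | 5 | 1 | $Z_2$ | $B_2=4,\ B_3=3$ | 12 | 24 |
| $SU(5)_1$ | 5 | 1 | $Z_4$ | $B_5=5$ | 5 | 5 |
| $SO(16)_1$ | 4 | 2 | $Z_1$ | $B_2=4$ | 4 | 4 |

To summarize, for each Galois group and each number of generators the classification of RCFT is a finite problem, with the number of fields bounded by eq. (16). We have not produced the lists themselves. Two questions remain open. One is whether $n=N^m$ forces all the fields to be simple currents. The other is whether the upper bound in eq. (21) can be improved to $|G|\le n$.

## References

1. D. Gepner, Galois groups in rational conformal field theory, hep-th/0606081.
2. J. de Boer and J. Goeree, Commun. Math. Phys. 139 (1991) 267; A. Coste and T. Gannon, Phys. Lett. B 323 (1994) 316.
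3. P. Bantay, Commun. Math. Phys. 233 (2003) 423.
4. S.-H. Ng and P. Schauenburg, Commun. Math. Phys. 300 (2010) 1, arXiv:0806.2493.
5. C. Dong, X. Lin and S.-H. Ng, Algebra Number Theory 9 (2015) 2121.
6. P. Bruillard, S.-H. Ng, E.C. Rowell and Z. Wang, J. Amer. Math. Soc. 29 (2016) 857.
7. S.-H. Ng, E.C. Rowell and X.-G. Wen, arXiv:2308.09670; J. Berean-Dutcher, C. Cordova, J. Parra-Martinez and R. Tuddenham, arXiv:2610.25439.
8. S.-H. Ng, Y. Wang and Q. Zhang, Commun. Math. Phys. 390 (2022) 1271.
9. T. Gannon and M.A. Walton, Commun. Math. Phys. 206 (1999) 1.
10. Y.-Z. Huang, Commun. Contemp. Math. 10 (2008) 871.
11. E. Verlinde, Nucl. Phys. B 300 (1988) 360; D. Gepner, Commun. Math. Phys. 141 (1991) 381.
12. Y. Kashina, Y. Sommerhäuser and Y. Zhu, Mem. Amer. Math. Soc. 181 (2006) no. 855; S.-H. Ng and P. Schauenburg, Adv. Math. 211 (2007) 34.
13. D. Barter, C. Jones and H. Tucker, arXiv:1611.00071.
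14. M. Müger, J. Pure Appl. Algebra 180 (2003) 159.
15. T. Xylouris, Acta Arith. 150 (2011) 65.
16. J. Bryan and J. Fulman, Ann. Comb. 2 (1998) 1.

## Appendix

**An example of $SU(2)_{13}/Z_2$.**

This theory consists of the integer isospin fields of $SU(2)_{13}$. We label them by twice the isospin plus one, $\lambda=1,3,\ldots,13$, so that the unit is now $[1]$. The dimensions are $(\lambda^2-1)/60$, and $N=15$. The fusion ring is generated by $x=[3]$, and the points of the variety are
$$x_\lambda=1+2\cos\frac{2\pi\lambda}{15}. \tag{A1}$$
The Galois group is $(\mathbb Z/15)^\times/\{\pm1\}=Z_4$. The relation is
$$q(x)=x\,(x^2-x-1)\,(x^4-5x^3+5x^2+5x-5), \tag{A2}$$
where the three factors belong to $\lambda=5$, to $\lambda=3,9$ and to $\lambda=1,7,11,13$.

Reducing at the two primes which divide $N$, we find
$$q(x)\equiv x\,(x^2-x-1)^3\pmod 3,\qquad q(x)\equiv x^5(x-3)^2\pmod 5. \tag{A3}$$
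So $B_3=3$ and $B_5=5$, and eq. (11) is an equality at both primes. The exponent in eq. (10) is also exact. Modulo $5$, the element $y=x(x-3)$ has $y^5=0$ and $y^4\ne0$. Modulo $3$, the element $y=x(x^2-x-1)$ has $y^3=0$ and $y^2\ne0$.

By eq. (A1), two fields lie in the same $3$-block when their labels agree up to a sign modulo $5$. They lie in the same $5$-block when their labels agree up to a sign modulo $3$. The blocks are therefore
$$p=3:\quad\{1,9,11\},\ \{3,7,13\},\ \{5\};\qquad\quad p=5:\quad\{1,5,7,11,13\},\ \{3,9\}. \tag{A4}$$

We can now follow the chains of theorem (2). Starting with $p=3$, the first step reaches $1$, $9$ and $11$, and the $5$-blocks of these fields contain all seven labels. Starting with $p=5$, the first step reaches $1,5,7,11$ and $13$, which meet all three $3$-blocks. In either order, every field is reached with one step for each prime.
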